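\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries Crystallisation and universality\\ in Muttalib--Borodin ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that Muttalib--Borodin ensembles pass from a liquid to a crystal when the deformation parameter $\theta$ becomes comparable to the number $N$ of eigenvalues. This holds for every Dyson index $\beta>0$ and for general potentials, which need not be convex or analytic. For $\log N\ll\theta\ll N$ the averaged bulk spacings are those of the $\Sine$ process. For $\theta\asymp N$ the eigenvalues near each regular bulk location converge to a universal periodic point process, whose position we determine explicitly. The limits belong to a two-parameter family of crystals interpolating between $\Sine$ and the integer lattice. The same family gives the universal bulk limits for weakly confining weights at fixed $\theta\ge0$.
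\end{abstract}

\section{Introduction}

\subsection{The problem and an outline of the results}\label{S1}

This paper concerns the local statistics of the probability density functions (PDFs)
\begin{equation}\label{MB}
\frac1{Z_N}\prod_{i<j}\big((x_j-x_i)(x_j^\theta-x_i^\theta)\big)^{\beta/2}\prod_{k=0}^{N-1}w(x_k),
\qquad 0<x_0<\dots<x_{N-1}.
\end{equation}
Here $\beta>0$ is fixed, $\theta\ge0$ may depend on $N$, and $x^\theta$ means $\log x$ when $\theta=0$. For $\beta=2$ these are the Muttalib--Borodin ensembles. Two close eigenvalues repel as in an ordinary $\beta$ ensemble, which suggests that the bulk limit is the $\Sine$ process. We ask when this stops being true, and whether what replaces it is again universal.

We take weights
\begin{equation}\label{weight}
w(x)=x^{\alpha/\lambda-1}\exp\Big(-\frac\beta2(1+\theta)\lambda N\,Q\big(\lambda^{-1}\log x\big)\Big),
\end{equation}
where $\alpha\ge0$ and the continuous function $Q:\R\to(-\infty,\infty]$, $Q\not\equiv\infty$, are fixed, and $\lambda>0$ may depend on $N$. Put $\hat Q(u)=Q(u)-\max(u,0)$. To confine the eigenvalues we assume
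\begin{equation}\label{conf}
\inf\hat Q>-\infty,\qquad \int_\R e^{\alpha u-A\hat Q(u)}\,du<\infty\quad\text{for some }A>0.
\end{equation}
If $\min(\lambda,\theta\lambda)$ is not bounded away from zero, we also assume that $\hat Q(u)-\log(1+|u|)$ is bounded below. With $M=\beta(1+\theta)N/2$, $\lambda=1$ and $\alpha>0$, the three classical weights are
\begin{equation}\label{classical}
w(x)=\left\{\begin{array}{lll}
x^{\alpha-1}e^{-Mx},&Q=e^u,&\text{Laguerre}\\
x^{\alpha-1}(1-x)^{\nu M},&Q=-\nu\log(1-e^u)_+,\ \nu>0,&\text{Jacobi}\\
x^{\alpha-1}(1+x)^{-\nu M},&Q=\nu\log(1+e^u),\ \nu>1,&\text{Jacobi prime.}
\end{array}\right.
\end{equation}
Weakly confining weights correspond to $\lambda\asymp N$. For instance, $Q=u^2/2$ gives the log-normal weight.

For $0<t<1$ let $u(t)$ be the smallest minimiser of $Q(u)-tu$. Call $t$ \emph{regular} if the minimiser is unique, $Q$ is $C^3$ near it, and $Q''(u(t))>0$. Regular points form an open set, and in the examples above every $t$ is regular. Our results describe the eigenvalues $x_j$ with $j/N$ near a regular point. No smoothness or convexity is required elsewhere.

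The behaviour is governed by
\begin{equation}\label{ab}
a_N=\lambda/N,\qquad b_N=\theta\lambda/N,\qquad \kappa_N=a_N+b_N .
\end{equation}
In Section \ref{S2} we find the macroscopic positions of the eigenvalues, and prove a coupling lemma on which both main theorems rest.

Section \ref{S3} treats $(a_N,b_N)\to(a,b)\ne(0,0)$. Theorem \ref{Tcrystal} shows that the labelled eigenvalues converge, with no averaging, to a process $\Xi_\beta(a/\rho,b/\rho)$, where $\rho=Q''(u(t))$. This process is a crystal at every $\beta$. Each point stays within a Gaussian distance of its own lattice site, and non-integer translates of the process are singular to it. The potential enters only through $\rho$ and through an explicit translation. For $\beta=2$ we compute the correlation kernel.

Section \ref{S4} treats $N^{-1}\log N\ll\kappa_N\ll1$. Theorem \ref{Tliquid} shows that the spacings are then those of $\Sine$. For $\lambda=1$ the transition therefore occurs at $\theta\asymp N$. We also deduce that the crystals melt to $\Sine$ as $a,b\to0$.

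Theorem \ref{Tliquid} involves an average over the label. We do not treat the spectral edges, or the range $\kappa_N=O(N^{-1}\log N)$, which contains the case of fixed $\theta$ and $\lambda=1$.

\subsection{Context of the transition in random matrix theory}

Muttalib \cite{Mu95} proposed (\ref{MB}) as a model for transport in disordered wires, and Borodin \cite{Bo98} found its hard edge limit. Forrester and Ipsen \cite{FI18}, whose paper is our starting point, used Selberg integral theory to obtain the normalisations and biorthogonal polynomials for the classical weights. Work on local statistics has concentrated on $\beta=2$ and fixed $\theta$. There the sine kernel occurs in the bulk for the Laguerre weight \cite{Zh15}, and Borodin's kernel is universal at the hard edge \cite{KM19,Wa}.

Departures from sine kernel statistics were studied for weakly confining weights by Muttalib, Chen, Ismail and Nicopoulos \cite{MCIN93}, and were attributed to a crystalline structure in \cite{BBP97}. Periodic limits have been computed for the log-normal weight \cite{Fo94,TK14}, for non-intersecting Brownian paths with equidistant starting points \cite{Jo04}, and for long products of Ginibre matrices \cite{ABK19,LWW23}. The crossover regimes of the DMPK model of a disordered wire are analysed in \cite{WW26}. These computations all use exact determinantal formulas. To our knowledge, neither universality of the periodic limits with respect to the weight, nor their existence for general $\beta$, has been established before.

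The mechanism is that $\log|x^\theta-y^\theta|$ behaves at large distances like the one-dimensional Coulomb potential in the variable $\log x$. The Coulomb gas on the line is known to crystallise \cite{Ku74,BL75,AM80}, as are its quasi one-dimensional relatives \cite{AJJ10}. The use of convexity on ordered configurations for this purpose goes back to Brascamp and Lieb \cite{BL75}. In (\ref{MB}) there is in addition a singular repulsion, which for $a=0$ or $b=0$ is not summable at infinity. We control it by coupling two systems through a common noise, an idea used for interface models by Funaki and Spohn \cite{FS97}.

Conditioning on the eigenvalues outside a window is familiar from \cite{BEY14}. The last step in Section \ref{S4} is a variant of known uniqueness theorems for $\Sine$; see Remark \ref{Rdlr}.

\section{Convexity and the macroscopic profile}\label{S2}

In this section we reduce (\ref{MB}) to a log-concave measure. Throughout, $c$ and $C$ denote positive constants independent of $N$, and limits may be taken along any subsequence of $N$.

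\subsection{The Hamiltonian}

Put $x_j=e^{\lambda s_j/N}$. Then (\ref{MB}) becomes a PDF proportional to $e^{-\beta H/2}$ on $s_0<\dots<s_{N-1}$, where
\begin{equation}\label{H}
H=\sum_jU_j(s_j)+\sum_{i<j}h(s_j-s_i),\qquad
U_j(s)=\kappa_N\big(N^2Q(s/N)-js\big)-\frac{2\alpha s}{\beta N}.
\end{equation}
The pair potential is $h=h_{a_N}+h_{b_N}$ and the pair force is $f=-h'=f_{a_N}+f_{b_N}$, with
\[
h_\sigma(r)=-\log\frac{1-e^{-\sigma r}}{\sigma},\qquad f_\sigma(r)=\frac{\sigma}{e^{\sigma r}-1},\qquad h_0(r)=-\log r,\qquad f_0(r)=\frac1r .
\]
From now on we work with (\ref{H}) for arbitrary bounded $a_N,b_N\ge0$, reading $\min(\lambda,\theta\lambda)$ as $N\min(a_N,b_N)$. We will use the elementary bounds
\begin{equation}\label{fb}
0<f(r)\le\frac2r,\qquad \max\Big(0,\frac2{r^2}-\kappa_N^2\Big)\le h''(r)\le\frac2{r^2},\qquad |f_\sigma-f_{\sigma'}|\le\tfrac12|\sigma-\sigma'|.
\end{equation}
Apart from a negligible term, $U_j$ is minimised at the classical location
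\[
\gamma_j=Nu(j/N),\qquad 1\le j\le N-1.
\]

\subsection{The macroscopic profile}

\begin{prop}\label{Plln}
Suppose $N\kappa_N\to\infty$ and $0<t<1$. If $Q(u)-tu$ has a unique minimiser, then $s_{\lfloor tN\rfloor}/N\to u(t)$ in probability.
\end{prop}

\begin{proof}
For $0\le t\le1$ let $G_t(u)=Q(u)-tu-\inf_v(Q(v)-tv)$. The infimum is continuous in $t$, and $G_t\ge\max(0,\hat Q-C)$. The variables $u_j=s_j/N$ have density
\[
\frac1Z\prod_je^{\alpha u_j-\frac\beta2\kappa_NN^2G_{j/N}(u_j)}\prod_{i<j}p(u_j-u_i)^{\beta/2},\qquad p(r)=e^{h(N)-h(Nr)}.
\]
We have $\min(1,r)^2\le p(r)\le\max(1,r)^2$, and $p$ is bounded if $N\min(a_N,b_N)\ge c$.

Fix $\eps>0$. By compactness there is a finite set on which the minimum of $G_t$ is at most $\eps$ for every $t$. The smallest minimiser $v(t)$ in this set is non-decreasing in $t$. Also $G_t\le2\eps$ on $[v(t),v(t)+\delta]$ for some $\delta\in(0,1)$. Restrict each $u_j$ to $v(j/N)+\delta N^{-1}[j,j+\frac12]$. Then $u_j-u_i\ge\delta(j-i)/2N$, and so
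\[
Z\ge\exp(-\beta\eps\kappa_NN^3-C_\eps N^2).
\]

Now suppose $|u_{\lfloor tN\rfloor}-u(t)|\ge\delta'$. By the ordering, a positive fraction of the labels on one side of $tN$ have $G_{j/N}(u_j)\ge c$, where $c$ does not depend on $\eps$. Half of the exponent therefore contributes a factor $e^{-c\kappa_NN^3}$. By the confinement assumptions and $\max(1,|u-v|)\le(1+|u|)(1+|v|)$, the integral of everything else is at most $e^{CN^2}$. Choosing $\eps$ small completes the proof.
\end{proof}

Fix a compact interval $[t_-,t_+]$ of regular points and let $J=\{j:t_-\le j/N\le t_+\}$. Near $[u(t_-),u(t_+)]$ we have $c\le Q''\le C$, and within $J$
\begin{equation}\label{gam}
c_1\le\gamma_{j+1}-\gamma_j\le C_1,\qquad |\gamma_{j+l}+\gamma_{j-l}-2\gamma_j|\le Cl^2/N .
\end{equation}
Together with (\ref{fb}), this shows that classical forces nearly cancel in pairs:
\begin{equation}\label{pair}
|f(\gamma_j-\gamma_{j-l})-f(\gamma_{j+l}-\gamma_j)|\le C/N .
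\end{equation}

We \emph{freeze} the particles with labels outside $J$, that is, we condition on them. Write $m_k$ for the conditional mean of $s_k$, so that $m_k=s_k$ for frozen labels. Proposition \ref{Plln} applies to all but countably many $t$. By the ordering, there are therefore sets of frozen configurations, with probability tending to one, on which
\begin{equation}\label{good}
\begin{gathered}
m_k-\gamma_k=o(N)\ \text{ uniformly for $k\in J$, for the two neighbours of $J$,}\\
\text{and for all but $o(N)$ other labels.}
\end{gathered}
\end{equation}
It suffices to prove our limit theorems for the conditional laws, along an arbitrary sequence of frozen configurations satisfying (\ref{good}). In their proofs, $\E$ and $\PP$ refer to these laws.

After freezing, $H$ is convex on a simplex, with Hessian at least $c\kappa_N$. Thus $s_k-m_k$ is sub-Gaussian with variance parameter $C/\kappa_N$ (see e.g.\ \cite{Le01}). The density vanishes on the boundary of the simplex and has an integrable gradient, so integration by parts produces no boundary terms.

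\subsection{A coupling lemma}

\begin{lemma}\label{Lcouple}
Let $X=(X_k)_{k\in I}$ and $Y=(Y_k)_{k\in \tilde I}$, with $I$ and $\tilde I$ finite, have log-concave densities $e^{-\mathcal H}$ and $e^{-\tilde{\mathcal H}}$ in the Sobolev space $W^{1,1}$. Let $\eta$ be bounded and Lipschitz. There is a coupling such that
\begin{equation}\label{couple}
\E\big[(\partial_k\mathcal H(X)-\partial_k\tilde{\mathcal H}(Y))\,\eta(X_k-Y_k)\big]=0\qquad\text{for all }k\in I\cap\tilde I.
\end{equation}
\end{lemma}

\begin{proof}
Let $X^\eps$ be $X$ plus an independent Gaussian vector of covariance $\eps\,\mathrm{Id}$. Its density $e^{-\mathcal H_\eps}$ satisfies
\[
0\le\nabla^2\mathcal H_\eps\le1/\eps,\qquad \nabla\mathcal H_\eps(X^\eps)=\E[\nabla\mathcal H(X)\mid X^\eps].
\]
Define $Y^\eps$ likewise. Run the stationary diffusion $dX^\eps=-\nabla\mathcal H_\eps\,dt+\sqrt2\,dB$ and its analogue for $Y^\eps$, using the same Brownian motion for common labels. Then $X_k^\eps-Y_k^\eps$ is differentiable in time.

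Apply a primitive of $\eta$ to this difference and differentiate. This shows that, at a uniformly chosen time in $[0,1/\eps]$, the pair $(X^\eps,Y^\eps)$ satisfies (\ref{couple}) for $\mathcal H_\eps,\tilde{\mathcal H}_\eps$ with error $O(\eps)$. Now sample $X$ given $X^\eps$ and, independently, $Y$ given $Y^\eps$. Then
\[
\E\big[(\partial_k\mathcal H(X)-\partial_k\tilde{\mathcal H}(Y))\,\eta(X^\eps_k-Y^\eps_k)\big]=O(\eps).
\]
The laws of $X$ and $Y$ do not depend on $\eps$, and the two gradients are integrable. Hence any weak limit of the joint laws of $(X,Y)$ as $\eps\to0$ satisfies (\ref{couple}).
\end{proof}

\section{The crystal phase}\label{S3}

In this section $(a_N,b_N)\to(a,b)\ne(0,0)$. The force on particle $j$ in the classical configuration is
\[
F_j=\sum_{1\le k\le N-1,\ k\ne j}\sgn(j-k)\,f(|\gamma_j-\gamma_k|).
\]
By (\ref{pair}), it stays bounded when $j/N$ tends to a regular point.

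\begin{theorem}\label{Tcrystal}
For each $\beta>0$ there is a family of laws $\Xi_\beta(a,b)$ on strictly increasing sequences $(z_k)_{k\in\Z}$, indexed by $(a,b)\in[0,\infty)^2\setminus\{(0,0)\}$, with the following property. Let $Q$ and $\alpha$ be as in Section \ref{S1}. Suppose that $(a_N,b_N)\to(a,b)$ and that $j/N$ tends to a regular point $t$. Put $\rho=Q''(u(t))$. Then
\begin{equation}\label{z}
z_k=\rho\,(s_{j+k}-\gamma_j)-F_j/\kappa_N,\qquad k\in\Z,
\end{equation}
converges to $\Xi_\beta(a/\rho,b/\rho)$ in the sense of finite-dimensional distributions.
\end{theorem}

For the proof, choose $t_-<t<t_+$ and freeze as in Section \ref{S2}. Since $\kappa_N\asymp1$, each $s_k$ has fluctuations of order one about $m_k$. We first locate the means.

\subsection{Rigidity}

Let $q=1+\min(\beta/4,1)$, let $q^*\ge2$ be the conjugate exponent, and write $\|\cdot\|_q$ for the $L^q$ norm.

\begin{lemma}\label{Lgap}
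Let $i<k$, with at least one of them in $J$. Put $R=s_k-s_i$ and $m=\E R$. Then $\|f(R)\|_q\le C/m$. If $m\ge1$, then also $\|f(R)-f(m)\|_q\le C/m^2$.
\end{lemma}

\begin{proof}
By Pr\'ekopa's theorem, $R$ has density $p=e^{-\beta h/2}p_0$ with $p_0$ log-concave. Choose $r_0\in[m/4,m/2]$ with $p(r_0)\le4/m$. We claim that
\begin{equation}\label{dens}
p(r)\le\frac Cm\Big(\frac r{\min(m,1)}\Big)^\beta,\qquad r\le r_0 .
\end{equation}
If $p(r_0)=0$, then $p$ vanishes on $(0,r_0]$. Otherwise let $-\sigma$ be the right derivative of $\log p$ at $r_0$. If $\sigma>0$, log-concavity gives $\PP(R\ge m)\le e^{-\sigma m/2}$. On the other hand, a log-concave variable exceeds its mean with probability at least $1/e$. Hence $\sigma\le2/m$, and the right derivative of $\log p_0$ at $r_0$ is at least $-C/m$. By concavity, $p_0(r)\le Cp_0(r_0)$ for $r\le r_0$. Since $e^{h(r_0)-h(r)}\le C(r/\min(m,1))^2$, the claim follows.

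From (\ref{dens}) we get $\|1/R\|_{1+\beta/2}\le C/\min(m,1)$, which settles the case $m\le1$. Let $m\ge1$. On $\{R\ge m/2\}$ we have $|f(R)-f(m)|\le8|R-m|/m^2$. The complementary event has probability at most $e^{-cm^2}$, and there we use H\"older's inequality.
\end{proof}

\begin{prop}\label{Prigid}
Fix $\eps>0$. For large $N$, and all $j\in J$ at distance at least $\eps N$ from the ends of $J$,
\[
|m_j-\gamma_j|\le C,\qquad m_{j+1}-m_j\ge c .
\]
\end{prop}

\begin{proof}
Write $e_k=m_k-\gamma_k$ and let $j_0$ be the given label. Choose $j\in J$ to maximise $|e_j|-(j-j_0)^2/N$, and put $D=|e_j|$. Then $D\ge|e_{j_0}|+(j-j_0)^2/N$. By (\ref{good}), both $D$ and $j-j_0$ are $o(N)$. Maximality gives
\begin{equation}\label{env}
|e_k|\le2D+2(k-j)^2/N,\qquad k\in J.
\end{equation}
We must bound $D$. Assume that $D$ is large and $e_j=D$; the case $e_j=-D$ is its mirror image. Define
\[
v_k=(m_k-m_j+D/2)_+\,\mathbf 1\{k\le j+D/2C_1\}.
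\]
Whenever $v_k>0$ we have $e_k\ge D/2$. For such $k$, (\ref{gam}), (\ref{good}) and (\ref{env}) also give $|k-j|\le CD$ and $v_k\le CD$. Moreover $v_k\ge D/2$ for $j\le k\le j+D/2C_1$. For $e_k>0$ we have $\E U_k'(s_k)\ge ce_k-C$. Therefore the identity $\sum_kv_k\E\,\partial_kH=0$ yields
\begin{equation}\label{bal}
cD^3\le\sum_kv_k\,\E U_k'(s_k)=\sum_{i<k}(v_k-v_i)\,\E f(s_k-s_i).
\end{equation}

Let $B=\{k:|k-j|\le C_2D\}$, with $C_2$ large. For $i<k$ we have $v_k-v_i\le m_k-m_i$. By Lemma \ref{Lgap}, each pair inside $B$ thus contributes at most $C$ to (\ref{bal}). The other pairs contribute $\sum_iv_i\E T_i$, where
\[
T_i=\sum_{k\notin B}\sgn(i-k)f(|s_i-s_k|).
\]

We claim that $\|T_i\|_q\le C$ when $v_i>0$. Fix a small $\delta>0$. Labels with $|k-j|>\delta N$ have $|m_k-m_i|\ge cN$, and together contribute $O(1)$. For the remaining $k\notin B$,
\[
\big||m_k-m_i|-|\gamma_k-\gamma_j|\big|\le CD+2(k-j)^2/N\le\tfrac12|\gamma_k-\gamma_j|.
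\]
So replacing $f(|s_i-s_k|)$ by $f(|\gamma_k-\gamma_j|)$ costs at most $C(D/(k-j)^2+1/N)$ in $L^q$. These costs have a bounded sum, and the replaced terms sum to $O(1)$ by (\ref{pair}). This proves the claim. The right-hand side of (\ref{bal}) is therefore at most $CD^2$, and so $D\le C$.

For the second assertion let $j$ be the given label. Put $R=s_{j+1}-s_j$, $m=\E R$ and $v_k=(m_k-m_j+1)_+\mathbf 1\{k\le j\}$. By the first assertion, the estimates just made apply with $D$ replaced by a constant. They show that the positive part of $-\sum_kv_k\partial_kH$ is bounded in $L^q$. Since $\sum_kv_k\partial_kR=-1$, integration by parts gives
\[
1-m\le\PP(R<1)=-\frac\beta2\,\E\Big[\min(R,1)\sum_kv_k\partial_kH\Big]\le Cm^{1/q^*}.
\]
Hence $m\ge c$.
\end{proof}

Combining the last two results, for labels $i<k$ in this part of $J$ we have
\begin{equation}\label{decay}
\|f(s_k-s_i)-f(\gamma_k-\gamma_i)\|_q\le C/(k-i)^2 .
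\end{equation}

\subsection{Universality}

\begin{proof}[Proof of Theorem \ref{Tcrystal}]
By Proposition \ref{Prigid}, the sequence (\ref{z}) is tight. Consider a second system as in the theorem, with possibly different $Q$, $\alpha$, $t$ and $(a_N,b_N)$, but with the same $\beta$ and the same $(a/\rho,b/\rho)$. It is enough to show that any subsequential limits $z$ and $\tilde z$ of the two systems have the same law.

Put $\kappa=(a+b)/\rho$ and $\mathsf f=f_{a/\rho}+f_{b/\rho}$. For fixed $k$ and $L$ we claim that
\begin{equation}\label{force}
\frac{\partial H}{\partial z_k}=\kappa(z_k-k)-\sum_{0<|l-k|\le L}\sgn(k-l)\,\mathsf f(|z_k-z_l|)+\mathcal E,
\qquad\limsup_{N\to\infty}\E|\mathcal E|\le\frac CL .
\end{equation}
Taylor's formula gives $\rho^{-1}U'_{j+k}(s_{j+k})=\kappa(z_k-k)+F_j/\rho+o(1)$ in $L^1$. The pair terms with $|l-k|\le L$ give the sum in (\ref{force}), up to $o(1)$, by (\ref{fb}). It remains to compare the other pair terms with $F_j$. Split both sums at label distance $\delta N$. By (\ref{pair}) and (\ref{decay}), the near parts are $O(1/L+\delta)$ in $L^1$. By Lemma \ref{Lgap} and (\ref{good}), the far parts differ by $o(1)$. Letting $N\to\infty$ and then $\delta\to0$ proves (\ref{force}).

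Couple the two systems by Lemma \ref{Lcouple}, in the variables (\ref{z}) and with $\eta=\tanh$. Pass to a joint limit $(z,\tilde z)$. The $L^q$ bounds show that all limiting gaps are positive and that the terms in (\ref{force}) are uniformly integrable. Write
\[
d_k=z_k-\tilde z_k,\qquad \eps_k=\E[d_k\eta(d_k)],\qquad \Delta_{kl}=\mathsf f(|z_k-z_l|)-\mathsf f(|\tilde z_k-\tilde z_l|).
\]
Then $0\le\eps_k\le C$, and $\|\Delta_{kl}\|_q\le C/(k-l)^2$ by (\ref{decay}). Letting $L\to\infty$ in (\ref{couple}) and (\ref{force}) gives
\begin{equation}\label{lim}
\kappa\,\eps_k=\sum_{l\ne k}\sgn(k-l)\,\E[\Delta_{kl}\eta(d_k)].
\end{equation}

Multiply (\ref{lim}) by $\chi_k=(1+|k|/K)^{-2}$, where $K\ge3$, and sum over $k$. For $k<l$ we have $\Delta_{kl}(\eta(d_l)-\eta(d_k))\le0$, because $\mathsf f$ decreases and $\eta$ increases. Also $\|\eta(d_l)\|_{q^*}\le\eps_l^{1/q^*}$. Hence
\[
\kappa\sum_k\chi_k\eps_k=\sum_{k<l}\E\big[\Delta_{kl}(\chi_l\eta(d_l)-\chi_k\eta(d_k))\big]
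\le C\sum_l\eps_l^{1/q^*}\sum_{k\ne l}\frac{|\chi_k-\chi_l|}{(k-l)^2}.
\]
For $|k-l|\le(K+|l|)/2$ we have $|\chi_k-\chi_l|\le C\chi_l|k-l|/(K+|l|)$. The other $k$ contribute at most $C\chi_l/K$ to the inner sum. That sum is therefore at most $C\chi_lK^{-1}\log K$.

Let $\bar\eps=\sum\chi_k\eps_k/\sum\chi_k$. Jensen's inequality now gives $\bar\eps\le C\bar\eps^{\,1/q^*}K^{-1}\log K$, that is, $\bar\eps\le C(K^{-1}\log K)^q$. Since $q>1$,
\[
\sum_k\chi_k\eps_k\le CK\,(K^{-1}\log K)^q\longrightarrow0\qquad(K\to\infty).
\]
So every $\eps_k$ vanishes, and $z=\tilde z$ almost surely.
\end{proof}

\subsection{Properties of the crystals}

Take $Q=u^2/2$, $\alpha=0$, $N=2n+1$ and $j=n$ in Theorem \ref{Tcrystal}. It shows that $\Xi_\beta(a,b)$ is the limit of the PDFs proportional to
\begin{equation}\label{gauss}
\exp\Big(-\frac\beta2\Big[\frac{a+b}2\sum_{|k|\le n}(z_k-k)^2+\sum_{k<l}(h_a+h_b)(z_l-z_k)\Big]\Big),\qquad z_{-n}<\dots<z_n .
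\end{equation}

\begin{prop}\label{Pprop}
Let $z$ have law $\Xi_\beta(a,b)$.
\begin{enumerate}
\item[(i)] The sequence $(z_k-k)$ is stationary, and its law is continuous in $(a,b)$.
\item[(ii)] For finitely supported $(c_k)$ we have
\[
\E\exp\sum_k c_k(z_k-k)\le\exp\frac{\sum_k c_k^2}{\beta(a+b)}.
\]
In particular $\Xi_\beta(a,b)$ tends to the lattice $\Z$ as $a+b\to\infty$.
\item[(iii)] The variance of the number of points in an interval is bounded uniformly in the interval.
\item[(iv)] The laws of the unlabelled configurations $\{z_k+x\}$, $0\le x<1$, are mutually singular.
\end{enumerate}
\end{prop}

\begin{proof}
For stationarity, apply Theorem \ref{Tcrystal} to (\ref{gauss}) with $j=n$ and with $j=n+1$. Continuity follows by a diagonal argument, since the theorem allows the parameters to vary with $N$.

The exponent in (\ref{gauss}) has Hessian at most $-\beta(a+b)/2$. This gives the bound in (ii) with $\E z_k$ in place of $k$. Reflection symmetry gives $\E z_0=0$, and then $\E z_k=k$ by (i).

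By (ii), the number of $k$ for which $z_k$ and $k$ lie on opposite sides of a given point has bounded second moment. This gives (iii).

Finally, (ii) and the Borel--Cantelli lemma show that $(2n+1)^{-1}\sum_{|k|\le n}(z_k+x-k)\to x$ almost surely. Another increasing enumeration of the points changes this limit by an integer. Thus $x$ modulo one is a function of the unlabelled configuration, which gives (iv).
\end{proof}

The translation in (\ref{z}) is easy to evaluate for the weights (\ref{classical}).

\begin{corollary}
For the Laguerre weight in (\ref{classical}), suppose $\theta/N\to\tau\in(0,\infty)$ and $j/N\to t\in(0,1)$. Then
\[
\Big(tN\log\frac{Nx_{j+k}}j-\frac t\tau\Big(\log\frac t{1-t}-1\Big)\Big)_{k\in\Z}\longrightarrow\Xi_\beta(0,\tau/t).
\]
\end{corollary}

\begin{proof}
Here $u(t)=\log t$, $\rho=t$ and $(a,b)=(0,\tau)$. The part of $F_j$ due to $f_{b_N}$ tends to zero, by cancellation in pairs and exponential decay. The part due to $f_{1/N}$ is
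\[
\frac1N\sum_{k<j}\frac k{j-k}-\frac1N\sum_{k>j}\frac j{k-j}\longrightarrow t\log\frac t{1-t}-t.\qedhere
\]
\end{proof}

\subsection{The correlation kernel for $\beta=2$}

Let $g_\sigma(x)=\sqrt{\sigma/2\pi}\,e^{-\sigma x^2/2}$, and introduce the theta function
\[
\vartheta_\sigma(x,p)=\sum_{k\in\Z}g_\sigma(x-k)e^{ikp}=\sum_{l\in\Z}e^{-(p+2\pi l)^2/2\sigma+i(p+2\pi l)x}.
\]

\begin{prop}
The process $\Xi_2(a,b)$ is determinantal. For $a,b>0$, and with $\sigma=ab/(a+b)$, the kernels are
\begin{align}
K_{a,b}(x,y)&=\frac1{2\pi}\int_{-\pi}^\pi\frac{\vartheta_a(x,p)\,\overline{\vartheta_b(y,p)}}{\vartheta_\sigma(0,p)}\,dp,\label{Kab}\\
K_{0,b}(x,y)&=\sum_{l\in\Z}e^{-2\pi^2l^2/b-2\pi ily}\;\frac{\sin\pi(x-y+2\pi il/b)}{\pi(x-y+2\pi il/b)}.\label{K0b}
\end{align}
\end{prop}

\begin{proof}
By the Vandermonde formula, (\ref{gauss}) with $\beta=2$ is proportional to $\det[g_a(z_k-i)]\det[g_b(z_k-i)]$, with $|i|,|k|\le n$. It is therefore determinantal \cite{Bo98}, with kernel
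\[
\sum_{|i|,|k|\le n}g_a(x-i)(G_n^{-1})_{ik}\,g_b(y-k),\qquad G_n=[g_\sigma(i-k)]_{|i|,|k|\le n}.
\]
The matrix $G_n$ is a section of the Toeplitz operator on $\ell^2(\Z)$ with strictly positive symbol $\vartheta_\sigma(0,p)$. So $G_n^{-1}$ converges strongly to the inverse of that operator, and the kernels converge locally uniformly to (\ref{Kab}).

As $a\to0$, the ratio $\vartheta_a(x,p)/\vartheta_\sigma(0,p)$ converges boundedly to $e^{ipx+p^2/2b}$ for $|p|<\pi$. Integrating term by term and using Proposition \ref{Pprop}(i) gives (\ref{K0b}).
\end{proof}

\begin{remark}
For $\beta=2$, the PDF (\ref{gauss}) describes non-intersecting Brownian bridges with equidistant end points. Johansson \cite[Theorems 2.4 and 2.5]{Jo04} computed the limits for $a=0$ and for $a=b$. The case $a=b$ appears earlier in \cite{Fo94}, and the case $a=0$ is the critical bulk limit for products of Ginibre matrices \cite{ABK19,LWW23}. Theorem \ref{Tcrystal} shows that these kernels are universal.
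\end{remark}

\section{The liquid phase}\label{S4}

In this section $\kappa_N\to0$ and $N\kappa_N/\log N\to\infty$. We normalise $\Sine$ \cite{VV09} to have unit density. It is the scaling limit of the circular $\beta$ ensemble \cite{KS09,Na14}. By its \emph{spacings} we mean the successive gaps under its Palm measure. Their law is the limit of the law of the gaps seen from a uniformly chosen point of the circular ensemble.

\begin{theorem}\label{Tliquid}
Let $Q$ and $\alpha$ be as in Section \ref{S1}, and let $[t_-,t_+]$, $t_-<t_+$, consist of regular points. Choose $j$ uniformly from $J$, independently of the particles, and put $\rho_j=Q''(u(j/N))$. Then $\big(\rho_j(s_{j+k+1}-s_{j+k})\big)_{k\in\Z}$ converges in distribution to the spacings of $\Sine$.
\end{theorem}

We freeze as before. The curvature $\kappa_N$ is now too weak to pin individual particles, so we compare them with the exact minimiser of $H$.

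\subsection{The ground state}

Let $(y_k)_{k\in J}$ minimise $H$, and put $y_k=s_k$ for frozen labels. Integration by parts gives $\E[(\nabla H(s)-\nabla H(y))\cdot(s-y)]=2|J|/\beta$. Every term of $H$ is convex, so
\begin{equation}\label{energy}
c\kappa_N\sum_{k\in J}\E(s_k-y_k)^2+\sum_{\substack{i<k\\ i,k\in J}}\E\big[(f(y_k-y_i)-f(s_k-s_i))(s_k-s_i-y_k+y_i)\big]\le\frac{2|J|}\beta ,
\end{equation}
with all summands non-negative. In particular $|y_k-m_k|\le C\sqrt{N/\kappa_N}$. By (\ref{good}), $y_k-\gamma_k=o(N)$ uniformly on $J$.

\begin{lemma}\label{Lground}
The gaps $g_k=y_{k+1}-y_k$ inside $J$ satisfy $\sum_k(g_k-1/\rho_k)^2=o(N)$.
\end{lemma}

\begin{proof}
Renumber $J$ as $1,\dots,n$. For $0\le k\le n$ let $P_k=\sum_{i\le k<l}f(y_l-y_i)$, with frozen particles included. The equilibrium equations give $|P_k-P_{k-1}|=|U_k'(y_k)|\le CN$. At least one of the gaps $g_0,\dots,g_n$ exceeds $c$, and there $P_k\le CN^2$. Hence $f(g_k)\le P_k\le CN^2$ for all $k$, and so $g_k\ge cN^{-2}$.

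Subtract the equilibrium equation for $k$ from that for $k+1$. The frozen particles generate a convex potential, so dropping it gives
\[
\kappa_N(w_kg_k-1)\le\sum_{1\le l<n,\ l\ne k}\big[\phi(y_{k+1}-y_{l+1})-\phi(y_k-y_l)\big]+f(y_{k+1}-y_1)+f(y_n-y_k).
\]
Here $\phi(r)=\sgn(r)f(|r|)$, and $w_k=\rho_k+o(1)$ is an intermediate value of $Q''$. Multiply by $g_k$ and sum over $1\le k<n$. The double sum becomes
\[
\sum_{l<k}(g_k-g_l)\big[f(y_k-y_l+g_k-g_l)-f(y_k-y_l)\big]\le0 .
\]
Since $f(r)\le2/r$, the last two terms contribute at most $4+2\log(CN/g_1)+2\log(CN/g_{n-1})$. This is $O(\log N)=o(N\kappa_N)$. Thus $\sum w_kg_k^2\le\sum g_k+o(N)$.

Finally, $u'=1/Q''(u)$ gives $\sum g_k=y_n-y_1=\sum1/w_k+o(N)$. Expanding the square, we conclude that $\sum w_k(g_k-1/w_k)^2=o(N)$.
\end{proof}

\subsection{The limit points}

Call a random strictly increasing sequence $(\xi_k)_{k\in\Z}$ with $\xi_0=0$ \emph{admissible} if it has the following two properties.
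\begin{enumerate}
\item[(A)] Its increments are stationary, and $\mu(k):=\E|\xi_k-k|=o(\sqrt k)$.
\item[(B)] For each $K\ge2$ there is a random function $V$ on $[0,\xi_K]$, possibly on an extended probability space, with $V''(y)=\sum_{l\notin[0,K]}(y-\xi_l)^{-2}$. Given $V$ and $(\xi_l)_{l\notin(0,K)}$, the remaining points have density proportional to
\begin{equation}\label{dlr}
\prod_{0\le i<k\le K}(\xi_k-\xi_i)^\beta\prod_{0<i<K}e^{-\beta V(\xi_i)} .
\end{equation}
\end{enumerate}

\begin{prop}\label{Padm}
In the setting of Theorem \ref{Tliquid}, the sequence $\xi_k=\rho_j(s_{j+k}-s_j)$ is tight and its limit points are admissible. The same holds for the circular $\beta$ ensemble, scaled to unit density and seen from a uniformly chosen point.
\end{prop}

\begin{proof}
The average gap in $J$ is bounded, and $\rho_j$ varies slowly. This gives tightness, and in any limit it gives stationary increments and $\E\xi_1\le C$. Let $\Psi(r)=(r-1)^2/r$. By (\ref{energy}), Lemma \ref{Lground} and Fatou's lemma, a limit satisfies
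\begin{equation}\label{psi}
\sum_{k\ge1}\E\,\Psi(\xi_k/k)\le1/\beta .
\end{equation}
In particular it is strictly increasing. The Cauchy--Schwarz inequality gives $\sum\mu(k)^2/k^2<\infty$. As $\mu$ is subadditive,
\[
\mu(k)^2\le\frac Ck\sum_{k/3\le l\le2k/3}\mu(l)^2=o(k).
\]
This proves (A).

At finite $N$, the conditional density has the form (\ref{dlr}) up to a factor $1+o(1)$, as long as $\xi_K$ stays bounded. The field is
\[
V_N(y)=\tfrac12U_j(s_j+y/\rho_j)+\tfrac12\sum_{l\notin[0,K]}h(|y-\xi_l|/\rho_j).
\]
The first term contributes $O(\kappa_N)$ to $V_N''$. By (\ref{fb}), the contribution of label $l$ is at most $(y-\xi_l)^{-2}$, and differs from this by $o(1)$.

To control the tail of the sum we use the Hardy--Littlewood maximal inequality. Call $y$ bad if some interval $[y-r,y+r]$ contains more than $Br$ of the points $s_k$. The bad set has measure at most $CN/B$. So all but $CN/B\delta$ of the gaps longer than $\delta$ contain a point $y$ which is not bad. At such a point, $\sum_{|s_k-y|>L}(s_k-y)^{-2}\le CB/L$. Taking $\delta$ small and then $B$ and $L$ large shows that the tail is uniformly small in probability. Hence $V_N''$ converges, jointly with $\xi$, to the series in (B).

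The numbers $V_N'(0)$ are tight. Indeed, a divergent linear term would force $\xi_1\to0$ or $\xi_K-\xi_{K-1}\to0$, whereas the limit is strictly increasing. Along a further subsequence the conditional densities therefore converge, which proves (B).

For $n$ points on a circle of length $n$, extend the configuration periodically. The pair potential $h(r)=-2\log\sin(\pi r/n)$ has $h''(r)=2\sum_{m\in\Z}(r+mn)^{-2}$, and the ground state is $\xi_k=k$. The identity behind (\ref{energy}) gives $\sum_{k<n}(1-k/n)\E\Psi(\xi_k/k)\le1/\beta$. So (\ref{psi}) holds in the limit, and the rest of the argument is unchanged.
\end{proof}

\subsection{Identification of the limit}

\begin{prop}\label{Puniq}
All admissible sequences have the same law.
\end{prop}

\begin{proof}
Let $\xi$ be admissible and let $K$ be large. Rescale to $X_l=K\xi_l/\xi_K$, and let $V$ denote the rescaled field. Let $\mathcal G$ be the $\sigma$-field on which we condition in (B). Put
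\[
y^*=\min(y,K-y),\qquad e_i=\E\big[|X_i-i|\ \big|\ \mathcal G\big]\quad(0<i<K).
\]
Define $V_0$ by $V_0''(y)=\sum_{l\notin[0,K]}(y-l)^{-2}$ and $V_0'(K/2)=0$. Put $W=V-V_0$ and $\Phi=W'(K/2)$. Then
\[
|W'(y)-\Phi|\le\Lambda(y):=\int_{y^*}^{K-y^*}|W''|.
\]
The function $\Lambda$ is symmetric about $K/2$ and decreases on $[0,K/2]$. Any such non-negative function satisfies
\begin{equation}\label{avg}
\Big|\int_i^x\Lambda\Big|\le|x-i|\,\bar\Lambda(i^*)\quad(0\le x\le K),\qquad\text{where }\bar\Lambda(r)=\frac1r\int_0^r\Lambda .
\end{equation}
Below, $o_P$ refers to convergence in probability as $K\to\infty$.

\emph{Step 1: the field is close to that of the lattice.}
By (A) and the ergodic theorem, $\xi_k/k\to1$ as $|k|\to\infty$. Let $\mathcal A\in\mathcal G$ be the event that $\frac12\le\xi_K/K\le2$ and that $-\xi_{-l}\ge cl$ and $\xi_{K+l}-\xi_K\ge cl$ for all $l\ge1$. Its probability is as close to one as we wish when $c$ is small and $K$ is large.

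On $\mathcal A$ we have $|X_l-l|\le2|\xi_l-l|+2|l|\,|\xi_K-K|/K$, and a similar bound measured from the right end. Also on $\mathcal A$,
\[
|W''(y)|\le C\sum_{l\notin[0,K]}\frac{|X_l-l|}{|y-l|^3}.
\]
By (A), there is therefore a decreasing function $\omega$, independent of $K$ and tending to zero at infinity, such that
\[
\E[\mathbf 1_{\mathcal A}e_i]\le\sqrt{i^*}\,\omega(i^*),\qquad
\E[\mathbf 1_{\mathcal A}|W''(y)|]\le\frac{\omega(y^*)}{(1+y^*)^{3/2}},\qquad
\E[\mathbf 1_{\mathcal A}\bar\Lambda(r)]\le\frac{\omega(r)}{\sqrt r}
\]
for $1\le r\le K/2$. It follows that
\begin{equation}\label{sums}
\sum_ie_i\sqrt{K/i^*}=o_P(K^{3/2}),\qquad\sum_ie_i\bar\Lambda(i^*)=o_P(K).
\end{equation}
For the second estimate, split the sum into blocks $2^m\le i^*<2^{m+1}$, and bound $\bar\Lambda(i^*)$ by $\bar\Lambda(2^m)$. By the Cauchy--Schwarz inequality, the square root of a block has mean at most $C2^{m/2}\omega(2^m)$ on $\mathcal A$. These bounds sum to $o(\sqrt K)$. The same argument applies if $e_i$ and $\bar\Lambda$ come from two different admissible sequences.

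\emph{Step 2: the constant force is small.}
Integrate (\ref{dlr}) by parts against $v(y)=y(K-y)/K$. The divided difference of $v$ at $x,y$ is $1-(x+y)/K$, so
\[
\E\Big[\sum_iv(X_i)V'(X_i)\,\Big|\,\mathcal G\Big]=-\Big(1+\frac2{\beta K}\Big)\E\Big[\sum_i(X_i-i)\,\Big|\,\mathcal G\Big]=o_P(K^{3/2}).
\]
Write $V'=V_0'+(W'-\Phi)+\Phi$. By symmetry $\sum_i(vV_0')(i)=0$, and we have $|(vV_0')'(y)|\le C\sqrt{K/y^*}$. So the first part contributes $o_P(K^{3/2})$, by (\ref{avg}) and (\ref{sums}). The second part does too, because
\[
v(y)|W'(y)-\Phi|\le y^*\Lambda(y)\le\tfrac K2\bar\Lambda(K/2)=o_P(\sqrt K).
\]
The coefficient of $\Phi$ is at least $(K^2-1)/6-\sum e_i$. Hence $\Phi=o_P(K^{-1/2})$. With (\ref{avg}) and (\ref{sums}), this gives
\begin{equation}\label{W}
\sum_i\E\big[|W(X_i)-W(i)|\ \big|\ \mathcal G\big]\le\sum_ie_i\big(|\Phi|+\bar\Lambda(i^*)\big)=o_P(K).
\end{equation}

\emph{Step 3: comparison.}
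Take a second, independent, admissible sequence, with rescaled points $Y_i$ and corresponding $\tilde V$, $\tilde W$, $\tilde{\mathcal G}$. The estimate (\ref{W}) holds for each of $W,\tilde W$ evaluated at each of $X,Y$. Condition on $\mathcal G$ and $\tilde{\mathcal G}$, and apply Lemma \ref{Lcouple} with $\eta(d)=d$ on $[-K,K]$. Summing over the labels and using the convexity of $V$ and $\tilde V$, we obtain
\begin{align*}
\sum_{0\le i<k\le K}\E\,\Psi\Big(\frac{X_k-X_i}{Y_k-Y_i}\Big)
&=\sum_i\E\big[(\tilde V'(Y_i)-V'(X_i))(X_i-Y_i)\big]\\
&\le\sum_i\E\big[(\tilde W-W)(X_i)-(\tilde W-W)(Y_i)\big]=o_P(K).
\end{align*}
Keep only the terms $k=i+1$, and note that $\Psi(r)\ge(\log r)^2$.

Let $O$ be a bounded Lipschitz function of the logarithms of finitely many consecutive gaps. Average $O$ over its positions in $[0,K]$. By the last estimate, the conditional means of this average for $X$ and for $Y$ differ by $o_P(1)$. Take expectations and let $K\to\infty$. Since $\xi_K/K\to1$ and the increments are stationary, $O$ has the same mean under both laws.
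\end{proof}

Propositions \ref{Padm} and \ref{Puniq} together prove Theorem \ref{Tliquid}.

\begin{remark}\label{Rdlr}
Property (B) is a labelled form of the DLR equations of \cite{DHLM21}. Erbar, Huesmann and Lebl\'e \cite{EHL21} used convexity to characterise $\Sine$ as the unique minimiser of a free energy. Assiotis \cite{As26} proved uniqueness of stationary DLR solutions of finite renormalised energy by comparison with the circular ensemble; see also \cite{CL26}. Proposition \ref{Puniq} is a variant of these results. We have proved it directly because its hypotheses are the ones that (\ref{energy}) supplies.
\end{remark}

Theorem \ref{Tliquid} also identifies the remaining end of the family of crystals.

\begin{corollary}
For every $\beta>0$, the gaps $(z_{k+1}-z_k)_{k\in\Z}$ of $\Xi_\beta(a,b)$ converge in distribution to the spacings of $\Sine$ as $(a,b)\to(0,0)$.
\end{corollary}

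\begin{proof}
Take $Q=u^2/2$, $\alpha=0$, $[t_-,t_+]=[\frac14,\frac34]$, and parameters $(a^{(m)},b^{(m)})\to(0,0)$. For fixed $m$, Theorem \ref{Tcrystal} holds along every sequence of labels. The gaps therefore converge to those of $\Xi_\beta(a^{(m)},b^{(m)})$ uniformly in $j\in J$. Choose increasing $N_m$ so that the two laws are within $1/m$ in the bounded Lipschitz metric, and so that $(a^{(m)}+b^{(m)})N_m\ge m\log N_m$. Now apply Theorem \ref{Tliquid} along $(N_m)$.
\end{proof}

\end{document}
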